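\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}

\title{Learning to Be Indifferent as Exploration Vanishes:\\ A Sharp Threshold for Coarse Q-learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jehiel and Satpathy show that, when singleton menus pay well, coarse Q-learning converges at every fixed logit sensitivity, and that its limit exhibits indifference as sensitivity tends to infinity. We let the sensitivity $\beta_k$ increase during learning. Valuations converge almost surely in all such decision problems if and only if $\beta_k/k\to0$. In particular, a learner who always chooses a highest-valued class can fail to converge with probability one. Our convergence result holds under the lowest payoff threshold that can be stated class by class. We also determine which classes become indifferent when singleton payoffs are large. They are the blocks of a partition computed from menu probabilities alone, at whatever rate exploration vanishes.

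\medskip\noindent\textbf{Keywords:} Coarse Inference, Valuation Equilibrium, Reinforcement Learning\\
\textbf{JEL Codes:} C62, C73, D83
\end{abstract}

\section{Introduction}

Maya buys coffee each morning at whichever caf\'e is nearest and remembers only the origin of the beans. Some caf\'es serve one origin and prepare it well. Others serve several and prepare each less well. She rates an origin by the average cup it has given her. If she comes to prefer Ethiopian coffee, she orders it in the mediocre caf\'es, and its rating falls. At first she experiments freely. Over the years she experiments less, and she may stop altogether. Do her ratings settle, and between which origins does she end up indifferent?

Jehiel and Satpathy (2026), henceforth JS, call this process \emph{coarse Q-learning}. Their central result, Theorem~5, assumes that every class is sometimes offered alone and that these singleton menus receive a large common bonus. At each fixed logit sensitivity $\beta$, learning then converges to a unique equilibrium. As $\beta\to\infty$, this equilibrium tends to a limit in which some competing classes are tied and choice is mixed. Time is sent to infinity first and sensitivity second, so the theorem compares different learners, each of whom explores forever at a constant rate. It does not cover Maya. Except under a strong condition on menu probabilities, it also does not say which classes are tied.

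Our main result determines exactly when a single learner reaches the limit. Let her sensitivity $\beta_k$ in period $k$ increase to infinity. If $\beta_k/k\to0$, her valuations and choice frequencies converge almost surely to the limit found by JS. For every other schedule, there is a decision problem satisfying the hypotheses of their theorem in which her valuations almost surely have no limit. This includes the learner who always picks a highest-valued class.

The threshold is linear because one observation moves a valuation by about $1/k$. Below the threshold, choices barely react to one observation, and only mean payoffs matter. At or above it, the dispersion of rewards affects how tied classes share the menus in which they compete. We use this effect to make three groups of classes overtake one another, in a problem whose mean payoffs generate only corrective feedback.

Indifference is more robust than convergence. We partition the classes into blocks using only the menu probabilities. For a large bonus, valuations within a block merge under every choice rule whose mistakes vanish. Classes in different blocks can be separated by a suitable choice of payoffs. This gives a necessary and sufficient condition for indifference among all classes, in place of the sufficient condition in JS.

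Section~\ref{s:model} sets out the model and Section~\ref{s:results} states the results. Section~\ref{s:lit} discusses earlier work, and Section~\ref{s:end} concludes. The appendix contains the proofs.

\section{Model}\label{s:model}

\subsection{Primitives}

We use the reduced model of JS. There is a set $\Sc$ of $n\ge2$ classes and a family of \emph{menus} $\omega\subseteq\Sc$ with probabilities $p(\omega)>0$. A menu is \emph{competitive} if it contains at least two classes. Choosing $s$ from $\omega$ yields an independent reward from a fixed law with mean $\pi_s(\omega)$ and finite variance. These data form a \emph{tree}. As in Theorem~5 of JS, we assume throughout that $q_s:=p(\{s\})>0$ for every $s$, and that the graph joining classes that share a menu is connected. Write $q_{\min}=\min_sq_s$.

A \emph{policy} $\sigma$ specifies a probability vector $(\sigma^s_\omega)_{s\in\omega}$ for each menu. The probability of choosing $s$, and the mean reward conditional on doing so, are
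\[
D_s(\sigma)=\sum_{\omega\ni s}p(\omega)\sigma^s_\omega\ge q_s,
\qquad
G_s(\sigma)=\frac1{D_s(\sigma)}\sum_{\omega\ni s}p(\omega)\sigma^s_\omega\pi_s(\omega).
\]
A policy is \emph{optimal} for $v\in\R^\Sc$ if it chooses only maximizers of $v$ in each menu. Equivalently, the nonnegative quantity
\[
\Reg(\sigma,v)=\sum_\omega p(\omega)\max_{s\in\omega}v_s-D(\sigma)\cdot v
\]
is zero. The logit policy $\ell(\theta)$ chooses $s\in\omega$ with probability $e^{\theta_s}/\sum_{j\in\omega}e^{\theta_j}$. Let $\mathcal L$ be the closure of $\{\ell(\theta):\theta\in\R^\Sc\}$.

\subsection{Learning}

In period $k=0,1,\dots$, the learner holds valuations $v_k$ and uses a policy $\sigma_k$ determined by the history $\F_k$. A menu is drawn independently from $p$. She chooses a class $s_k$, observes a reward $r_k$, and updates
\begin{equation}\label{e:update}
v_{k+1,s}=v_{k,s}+\one\{s_k=s\}\frac{r_k-v_{k,s}}{\kappa_s+N_{k,s}+1}.
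\end{equation}
Here $N_{k,s}$ counts the earlier choices of $s$. All our results hold for arbitrary initial valuations $v_0$ and prior weights $\kappa_s>0$.

A \emph{schedule} is a nondecreasing deterministic sequence $\beta_k\in(0,\infty]$ tending to infinity. Under a schedule, $\sigma_k=\ell(\beta_kv_k)$. When $\beta_k=\infty$, $\sigma_k$ may be any policy optimal for $v_k$, and we call the case $\beta_k\equiv\infty$ \emph{argmax learning}. More generally, a choice rule is \emph{asymptotically myopic} if $\Reg(\sigma_k,v_k)\to0$ almost surely. Every schedule gives such a rule, since $\Reg(\ell(\beta v),v)\le(\log n)/\beta$.

\subsection{Equilibrium and Anchoring}

A \emph{valuation equilibrium} (VE) is a pair $(v,\sigma)$ such that $\sigma$ is optimal for $v$ and $v=G(\sigma)$. A \emph{smooth valuation equilibrium} (SVE) at $\beta<\infty$ is a pair with $\sigma=\ell(\beta v)$ and $v=G(\sigma)$.

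\begin{definition}
Class $s$ is \emph{anchored} if its mean payoff over all menus containing it exceeds its best competitive payoff:
\[
\bar\pi_s:=\frac{\sum_{\omega\ni s}p(\omega)\pi_s(\omega)}{\sum_{\omega\ni s}p(\omega)}
\;>\;u_s:=\max_{\omega\ni s,\ |\omega|\ge2}\pi_s(\omega).
\]
A tree is anchored if every class is.
\end{definition}

A \emph{shift} by $z$ adds $z$ to every singleton reward. The shifted tree is anchored exactly when
\begin{equation}\label{e:zstar}
z>z^*:=\max_s\frac1{q_s}\sum_{\omega\ni s}p(\omega)\bigl(u_s-\pi_s(\omega)\bigr).
\end{equation}
JS prove their Theorem~5 for $z>\max\{0,z_{\rm cov},z_{\rm tie}\}$. Their $z_{\rm cov}$ is obtained from \eqref{e:zstar} by replacing each competitive $\pi_s(\omega)$ in the sum with the worst competitive payoff of $s$. Their $z_{\rm tie}$ is a positive multiple of the largest unshifted payoff minus the smallest unshifted singleton payoff. Since $z_{\rm cov}\ge z^*$, all the trees they cover are anchored.

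\section{Results}\label{s:results}

\subsection{Convergence under Sublinear Sensitivity}

\begin{theorem}[Convergence]\label{t:conv}
Fix an anchored tree.
\begin{enumerate}
\item[(i)] There is exactly one VE $(v^\infty,\sigma^\infty)$ with $\sigma^\infty\in\mathcal L$. At each fixed $\beta<\infty$ there is a unique SVE, and learning converges to it almost surely. This SVE tends to $(v^\infty,\sigma^\infty)$ as $\beta\to\infty$.
\item[(ii)] Under every schedule with $\beta_k/k\to0$, almost surely
\[
v_k\to v^\infty\qquad\text{and}\qquad\frac1K\sum_{k<K}\|\sigma_k-\sigma^\infty\|\to0.
\]
In particular, the empirical choice frequencies in each menu converge to $\sigma^\infty$.
\end{enumerate}
\end{theorem}

The claim about fixed $\beta$ follows from Theorem~4 of JS. The new content is part~(ii) and the characterization of the limit. The pure policies in $\mathcal L$ are those that follow a strict ranking of classes. Hence $\sigma^\infty$ mixes in some menu if and only if no policy following a strict ranking is part of a VE.

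Anchoring means that additional competitive choices always lower a class's average reward. The class that is most overvalued relative to equilibrium is chosen too often, so its valuation falls. This correction has size $1/k$ per period. The error from treating the process as smooth has size $\beta_k/k^2$, which is negligible precisely when $\beta_k/k\to0$.

Apart from the boundary case $\bar\pi_s=u_s$, anchoring cannot be replaced by any weaker condition on the payoffs and relative menu probabilities of each class.

\begin{proposition}[Sharpness of anchoring]\label{p:sharp}
Suppose a class $s$ has $\bar\pi_s<u_s$. There is a tree in which $s$ has the same list of payoffs and relative menu probabilities, every other class is anchored, and at least two locally stable SVE exist at every large $\beta$.
\end{proposition}

\subsection{Failure of Convergence at Linear Sensitivity}

An anchored tree can have a continuum of VE. One might therefore expect a faster schedule simply to select a different one. This is false.

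\begin{theorem}[Nonconvergence]\label{t:div}
For every $b>0$ there is an anchored tree with nine classes and bounded rewards in which, under every schedule with $\limsup_k\beta_k/k>b$, the valuations $v_k$ almost surely have no limit. This includes argmax learning with any tie-breaking rule. The tree is obtained by a shift exceeding the cutoff of JS.
\end{theorem}

Theorems~\ref{t:conv} and~\ref{t:div} together give our main result.

\begin{corollary}[Exact threshold]
A schedule makes valuations converge almost surely in every anchored tree if and only if $\beta_k/k\to0$. The same equivalence holds for the smaller family of trees covered by Theorem~5 of JS.
\end{corollary}

To see the mechanism, take three tied classes that compete in pairs, and let one have much noisier rewards than the others. On the scale $1/k$, the two quiet classes stay together, while the noisy class is usually above both or below both. It therefore wins its two menus equally often. This determines how all three menus are shared, and hence the common valuation of the trio. Now add a rare, very noisy reward that a second member receives only when it beats an outside class. The identity of the noisiest member, and so the trio's average reward, now depends on how the trio ranks against outsiders. We link three trios so that every ranking undermines itself and no tie among them can last.

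\subsection{Bounds for All Myopic Rules}

Although valuations need not converge, their long-run range has sharp bounds.

\begin{theorem}[Extremal equilibria]\label{t:bounds}
An anchored tree has a coordinatewise least VE valuation $\underline v$ and a coordinatewise greatest VE valuation $\overline v$. Under every asymptotically myopic rule, almost surely
\[
\underline v_s\le\liminf_kv_{k,s}\le\limsup_kv_{k,s}\le\overline v_s\qquad(s\in\Sc).
\]
Each of $\underline v$ and $\overline v$ is the almost sure limit under some such rule.
\end{theorem}

Argmax learning thus converges whenever the VE valuation is unique. This holds, for example, if each class has the same payoff in all its competitive menus, as is automatic with two classes. In that case $G_s$ is a strictly decreasing function of $D_s$. Since the $D_s$ sum to one, $\underline v\le\overline v$ forces $\underline v=\overline v$.

\subsection{The Pattern of Indifference}

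For a vector $x$ and $A\subseteq\Sc$, write $x(A)=\sum_{s\in A}x_s$. Let $D^*$ be the unique maximizer of $\sum_sq_s\log D_s$ over the polytope of vectors $D(\sigma)$, and put $\lambda_s=q_s/D_s^*$. Let $f(A)$ be the probability that the menu meets $A$, so that $D^*(A)\le f(A)$. Call $A$ \emph{tight} if equality holds. Two classes lie in the same \emph{block} if no tight set contains exactly one of them. Finally, let
\[
\gamma=\min\{f(A)-D^*(A):A\text{ is not tight}\}\in(0,1].
\]
These objects depend only on $p$. The appendix shows that $\lambda$ is constant on each block and that some block contains at least two classes.

\begin{theorem}[Indifference]\label{t:blocks}
Normalize the unshifted mean payoffs to lie in $[0,M]$, with $M>0$, and shift by $z\ge3M/(\gamma\min_s\lambda_s)$. Under every asymptotically myopic rule, almost surely:
\begin{enumerate}
\item[(i)] every limit point of $v_{k,s}$ lies in $[z\lambda_s,z\lambda_s+M]$;
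\item[(ii)] $v_{k,s}-v_{k,j}\to0$ whenever $s$ and $j$ lie in the same block;
\item[(iii)] choices violate each strict ranking of the classes with lower limiting frequency at least $2\gamma/3$.
\end{enumerate}
Conversely, let $s$ and $j$ lie in different blocks. There are unshifted payoffs for which, for all large $z$ and under every such rule, $v_{k,s}-v_{k,j}$ converges almost surely to a nonzero limit. For generic $p$ on a given family of menus, $\lambda_s\ne\lambda_j$, so (i) separates $s$ and $j$ for all payoffs and all large $z$.
\end{theorem}

For example, give $\{A,B\}$ probability $0.6$, and give $\{B,C\}$ and each singleton probability $0.1$. Then $\lambda=(1/4,1/4,1/2)$, and the blocks are $\{A,B\}$ and $\{C\}$. The learner becomes indifferent between $A$ and $B$. She strictly prefers $C$, which seldom faces competition.

\begin{corollary}[Total indifference]\label{c:total}
Fix $p$. All valuations merge, for every payoff specification, all large shifts and every asymptotically myopic rule, if and only if
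\begin{equation}\label{e:hall}
f(A)>q(A)/q(\Sc)\qquad\text{for every nonempty }A\subsetneq\Sc.
\end{equation}
\end{corollary}

Proposition~2 of JS obtains total indifference in equilibrium when all $2^n-1$ menus occur, singletons are equally likely, and probabilities weakly increase with inclusion. Condition~\eqref{e:hall} is far weaker. It holds, for instance, when the classes form a ring and the only menus are the singletons and the adjacent pairs, all equally likely.

\section{Related Literature}\label{s:lit}

Valuation equilibrium is due to Jehiel and Samet (2007), who leave open whether learning over similarity classes converges to it. JS answer this question at fixed sensitivity, and their paper is the closest to ours. Their cycling example relies on mean payoffs that generate reinforcing feedback, which anchoring excludes. For argmax learning, they obtain local stability of strict VE from Fudenberg, Lanzani and Strack (2021). Satpathy (2026) extends the model to Markov decision problems, again holding sensitivity fixed during learning.

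Growing sensitivity has been studied for fictitious play. Bena\"im and Faure (2013) prove that regret vanishes when $\beta_k\le k^a$ for some $a<1$, and give a counterexample with $\beta_k=k$. The same scale appears here, although our environment is stationary and our question is convergence. Asymptotic myopia comes from Fudenberg and Kreps (1993). Our passage to limiting paths for such rules follows Bena\"im, Hofbauer and Sorin (2005) and Esponda, Pouzo and Yamamoto (2021).

Several other ideas are borrowed. The geometrically weighted sum of sorted coordinates in the proof of Theorem~\ref{t:conv} is used for consensus dynamics by Hendrickx and Tsitsiklis (2013). In Theorem~\ref{t:div}, the two quiet classes behave like the duplicates of Debreu (1960), and the overtaking resembles the cycle of Shapley (1964). Denrell and March (2001) stress that reward dispersion affects adaptive choice. The vector $D^*$ is the lexicographically optimal base of Fujishige (1980), and a weighted form of the balanced load of Hajek (1990). A condition of the type \eqref{e:hall} keeps loads together in the storage model of Menshikov, Sisko and Vachkovskaia (2007).

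\section{Conclusion}\label{s:end}

A single learner reaches the indifference predicted by JS whenever her sensitivity grows sublinearly, and no faster schedule guarantees convergence. For large singleton payoffs, the pattern of indifference does not depend on the schedule. One question remains open. The reward laws in Theorem~\ref{t:div} are chosen together with the shift. We do not know whether argmax learning must converge when the unshifted reward laws are fixed first and the shift is then taken large enough.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bena\"im, M. and Faure, M. (2013). Consistency of vanishingly smooth fictitious play. \emph{Mathematics of Operations Research}, 38.

Bena\"im, M., Hofbauer, J. and Sorin, S. (2005). Stochastic approximations and differential inclusions. \emph{SIAM Journal on Control and Optimization}, 44.

Debreu, G. (1960). Review of \emph{Individual Choice Behavior}. \emph{American Economic Review}, 50.

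Denrell, J. and March, J. G. (2001). Adaptation as information restriction: The hot stove effect. \emph{Organization Science}, 12.

Esponda, I., Pouzo, D. and Yamamoto, Y. (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory}, 195.

Fudenberg, D. and Kreps, D. M. (1993). Learning mixed equilibria. \emph{Games and Economic Behavior}, 5.

Fudenberg, D., Lanzani, G. and Strack, P. (2021). Limit points of endogenous misspecified learning. \emph{Econometrica}, 89.

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 5.

Hajek, B. (1990). Performance of global load balancing by local adjustment. \emph{IEEE Transactions on Information Theory}, 36.

Hendrickx, J. M. and Tsitsiklis, J. N. (2013). Convergence of type-symmetric and cut-balanced consensus seeking systems. \emph{IEEE Transactions on Automatic Control}, 58.

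Jehiel, P. and Samet, D. (2007). Valuation equilibrium. \emph{Theoretical Economics}, 2.

Jehiel, P. and Satpathy, A. (2026). Learning to choose with categories: Theory and an application to algorithmic prominence. arXiv:2412.09321, version of November 9, 2026.

Menshikov, M. V., Sisko, V. V. and Vachkovskaia, M. (2007). Introduction to shape stability for a storage model. arXiv:0709.0121.

Satpathy, A. (2026). Coarse learning in Markov decision problems. arXiv:2612.17088.

Shapley, L. S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}. Princeton University Press.
\par}

\appendix
\numberwithin{equation}{section}
\begin{center}\bigskip{\Large\bfseries Appendix}\end{center}

\section{Preliminary facts}

\begin{lemma}[Monotonicity]\label{l:mono}
In an anchored tree, $G_s(\sigma)\ge\bar\pi_s>u_s$ for every policy. Moreover, $G_s$ is strictly decreasing in $\sigma^s_\omega$ for each competitive $\omega\ni s$.
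\end{lemma}
\begin{proof}
We have $D_s(G_s-\bar\pi_s)=\sum_{\omega\ni s}p(\omega)(1-\sigma_\omega^s)(\bar\pi_s-\pi_s(\omega))$. The singleton term vanishes and the others are nonnegative. Hence $\partial G_s/\partial\sigma^s_\omega=p(\omega)(\pi_s(\omega)-G_s)/D_s<0$ for competitive $\omega$.
\end{proof}

For $k\ge1$, put $x_{k,s}=(\kappa_s+N_{k,s}+1)/k$ and $\bar\sigma_k=k^{-1}\sum_{l<k}\sigma_l$. By \eqref{e:update}, $v_{k,s}$ is the average of the rewards received from $s$, with $v_{0,s}$ counted $\kappa_s$ times. Apply the martingale strong law to the choice indicators and to the rewards. Under any choice rule, almost surely, the frequency of choosing $s$ from $\omega$ is $p(\omega)\bar\sigma^s_{k,\omega}+o(1)$, and
\begin{equation}\label{e:lln}
x_k-D(\bar\sigma_k)\to0,\qquad v_k-G(\bar\sigma_k)\to0.
\end{equation}
In particular, $v_k$ is bounded and $\liminf_kx_{k,s}\ge q_s$. The increment $\Delta_k=v_{k+1}-v_k$ satisfies
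\begin{equation}\label{e:drift}
\E[\Delta_{k,s}\mid\F_k]=\frac{D_s(\sigma_k)\bigl(G_s(\sigma_k)-v_{k,s}\bigr)}{kx_{k,s}},
\qquad
\E[\|\Delta_k\|^2\mid\F_k]=O(k^{-2}),
\end{equation}
where the last constant may depend on the sample path.

\section{Convergence under sublinear sensitivity}

An SVE exists at each finite $\beta$ by Brouwer's theorem. Any limit point of SVE as $\beta\to\infty$ is a VE with policy in $\mathcal L$. Let $(v^*,\sigma^*)$ be \emph{any} VE with $\sigma^*\in\mathcal L$, and fix a schedule with $\beta_k/k\to0$. We show that learning converges to this VE. For policies we use the norm $\|\sigma\|=\sum_\omega p(\omega)\sum_s|\sigma^s_\omega|$.

Fix $\eps>0$. For $\theta\in\R^\Sc$, the policies $\tau_k=\ell(\beta_kv^*+\theta)$ converge to $\ell(\theta)$ conditioned, in each menu, on the maximizers of $v^*$. The policy $\sigma^*$ is supported on these maximizers. Choosing $\theta$ with $\ell(\theta)$ close enough to $\sigma^*$ therefore gives
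\begin{equation}\label{e:tau}
\|\tau_k-\sigma^*\|\le\eps,\qquad\|G(\tau_k)-v^*\|_\infty\le\eps\qquad\text{for all large }k.
\end{equation}
Put $e_k=v_k-v^*-\theta/\beta_k$. For $e\in\R^\Sc$ define
\[
\sigma_k[e]=\ell(\beta_kv^*+\theta+\beta_ke),\qquad
h_{k,s}(e)=\frac{D_s(\sigma_k[e])\bigl(G_s(\sigma_k[e])-v_{k,s}\bigr)}{x_{k,s}}.
\]
Then $\sigma_k=\sigma_k[e_k]$, and $h_k$ has Lipschitz constant $O(\beta_k)$. The numbers $\eta_k=(k\beta_k)^{-1/2}$ decrease to zero, and
\begin{equation}\label{e:eta}
\beta_k\eta_k=\frac1{k\eta_k}=\sqrt{\beta_k/k}\to0.
\end{equation}

\begin{lemma}[Lipschitz test functions]\label{l:test}
Let $\Phi:\R^\Sc\to\R$ be Lipschitz, and let $\Gamma_k$ be the essential supremum of $\nabla\Phi(e)\cdot h_k(e)$ over $\|e-e_k\|\le\eta_k$. Almost surely, there is a sequence $Y_k=\Phi(e_k)+o(1)$ with
\[
Y_{k+1}-Y_k\le(\Gamma_k+o(1))/k.
\]
\end{lemma}
\begin{proof}
Let $\Phi_k(e)=\int\Phi(e+\eta_k\xi)\phi(\xi)\,d\xi$, where $\phi$ is a smooth density supported in the unit ball. These functions are uniformly Lipschitz, their Hessians are $O(1/\eta_k)$, and $|\Phi_{k+1}-\Phi_k|=O(\eta_k-\eta_{k+1})$. Since $e_{k+1}=e_k+\Delta_k+(\beta_k^{-1}-\beta_{k+1}^{-1})\theta$,
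\[
\Phi_{k+1}(e_{k+1})-\Phi_k(e_k)=\E[\Phi_k(e_k+\Delta_k)-\Phi_k(e_k)\mid\F_k]+\zeta_k.
\]
Here $\zeta_k$ is a martingale difference with conditional variance $O(k^{-2})$, plus terms of order $\eta_k-\eta_{k+1}$ and $\beta_k^{-1}-\beta_{k+1}^{-1}$. Thus $\sum_k\zeta_k$ converges almost surely. Set $Y_k=\Phi_k(e_k)+\sum_{l\ge k}\zeta_l$. Taylor's formula and \eqref{e:drift} give
\[
Y_{k+1}-Y_k=\frac{\nabla\Phi_k(e_k)\cdot h_k(e_k)}k+O\Bigl(\frac1{k^2\eta_k}\Bigr).
\]
The numerator is at most $\Gamma_k+O(\beta_k\eta_k)$, because $\nabla\Phi_k(e_k)$ is an average of $\nabla\Phi$ over the ball. Now apply \eqref{e:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
\emph{Step 1: valuations.} Take $\Phi(e)=\max_se_s$. If $e_s$ is the largest coordinate of $e$, then $\sigma_k[e]$ chooses $s$ at least as often as $\tau_k$ does in every menu. Lemma~\ref{l:mono} and \eqref{e:tau} give $G_s(\sigma_k[e])\le v_s^*+\eps$. If also $\|e-e_k\|\le\eta_k$, then $v_{k,s}=v^*_s+Y_k+o(1)$. So for large $k$,
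\[
Y_k\ge2\eps\quad\Longrightarrow\quad Y_{k+1}-Y_k\le-\frac{q_{\min}\eps}{2k}.
\]
At all dates $Y_{k+1}-Y_k\le O(1/k)$. Since $\sum1/k=\infty$, it follows that $\limsup Y_k\le2\eps$. The symmetric argument applies to $\Phi(e)=\max_s(-e_s)$. As $\eps$ is arbitrary, $v_k\to v^*$ almost surely.

\emph{Step 2: policies.} By Lemma~\ref{l:mono} and \eqref{e:lln}, there are constants $0<\underline c<\overline c$, independent of $\eps$, such that eventually
\[
\underline c\le(v_s^*-\pi_s(\omega))/x_{k,s}\le\overline c\qquad\text{for all $s$ and all competitive }\omega\ni s.
\]
Let $a=\underline c/(2\overline c)$. Take $\Phi(e)=\sum_{i=1}^na^ie_{(i)}$, where $e_{(1)}\ge\dots\ge e_{(n)}$ are the sorted coordinates. For $e$ with distinct coordinates, put
\[
y=\sigma_k[e]-\tau_k,\qquad c^s_\omega=\partial_s\Phi(e)\,\frac{v_s^*-\pi_s(\omega)}{x_{k,s}}.
\]
Step~1 and \eqref{e:tau} give, uniformly in $e$,
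\[
\nabla\Phi(e)\cdot h_k(e)=-\sum_{|\omega|\ge2}p(\omega)\sum_{s\in\omega}c^s_\omega y^s_\omega+O(\eps)+o(1).
\]
By the choice of $a$, $e_s>e_j$ implies $c^s_\omega-c^j_\omega\ge2c_0$, where $c_0=a^n\underline c/4$. Within a menu, the ratio of $\sigma_k[e]$ to $\tau_k$ at $s$ is proportional to $\exp(\beta_ke_s)$. Hence $y^s_\omega>0>y^j_\omega$ implies $e_s>e_j$. Since $\sum_sy^s_\omega=0$, we obtain $\sum_sc^s_\omega y^s_\omega\ge c_0\sum_s|y^s_\omega|$. Together with \eqref{e:tau} and \eqref{e:eta}, this yields
\[
\Gamma_k\le-c_0\|\sigma_k-\sigma^*\|+O(\eps)+o(1).
\]
Sum the inequality of Lemma~\ref{l:test} over $K\le k<2K$. Since $Y_k\to0$ by Step~1,
\[
\limsup_K\frac1K\sum_{k=K}^{2K-1}\|\sigma_k-\sigma^*\|=O(\eps).
\]
Letting $\eps\downarrow0$ and summing over dyadic intervals gives $K^{-1}\sum_{k<K}\|\sigma_k-\sigma^*\|\to0$.

\emph{Step 3: uniqueness.} One process cannot converge in this sense to two different pairs. So exactly one VE has its policy in $\mathcal L$, and it is the only limit point of the SVE. Finally, fix $\beta<\infty$ and let $g(v)=G(\ell(\beta v))$. Theorem~4 of JS states that if $\partial g_s/\partial v_j\ge0$ for all $j\ne s$, then the SVE is unique and learning converges to it almost surely. Lemma~\ref{l:mono} gives this sign condition.
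\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Replace each competitive menu containing $s$ by a pair consisting of $s$ and a new rival. Keep $\{s\}$, discard the other menus, add a singleton menu for each rival, and normalize the probabilities. Let $\{s,j\}$ be a pair in which $s$ earns $u_s$, and let $\pi^-$ be the mean payoff of $s$ over its other menus. Then $\pi^-<\bar\pi_s$. Give $j$ payoffs in $(\pi^-,\bar\pi_s)$ and the other rivals payoffs below $\pi^-$. Anchor each rival by making its singleton payoff the larger of its two payoffs.

There are two VE with a unique maximizer in every menu. In one, $s$ wins all its menus and has valuation $\bar\pi_s$. In the other, it loses only to $j$ and has valuation $\pi^-$. When all singleton menus occur, each such VE is the limit of locally stable SVE defined for all large $\beta$ (JS, Section~3.2).
\end{proof}

\section{The nonconvergent tree}

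Multiplying rewards and initial valuations by a positive constant has the same effect on choices as multiplying every $\beta_k$ by it. It therefore suffices to construct one tree that works whenever $\beta_K\ge3K$ for infinitely many $K$, and then to scale its rewards by $3/b$. For such $K$, call $\{K,\dots,2K-1\}$ a \emph{window}. Monotonicity gives $\beta_k\ge k$ for $K\le k\le3K$.

\subsection{Primitives}

In this section the constants in $O(\cdot)$ are absolute. Fix a sufficiently small $\delta>0$ and put
\[
\eps=\delta^4,\qquad H_0=1,\qquad H_m=H_{m-1}^2/\delta^{11}\ \ (1\le m\le3),\qquad R_m=H_{m-1}^2/\delta\ \ (1\le m\le4).
\]
Next choose an integer $L$ sufficiently large given $\delta$. Then choose $\nu>0$ sufficiently small given $L$, and put $H_4=\delta/\nu$.

There are three \emph{groups} $\{A_i,B_i,C_i\}$, $i=1,2,3$. Let $d_{A_i}=d_{B_i}=0.9$ and $d_{C_i}=1.2$. The singleton $\{s\}$ has probability $(1-5\eps^2)d_s/18$. Each of the nine pairs within a group has probability $(1-5\eps^2)/18$. Each of the five \emph{link menus}
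\[
\{B_1,C_2\},\quad\{A_1,C_3\},\quad\{B_2,C_3\},\quad\{B_3,C_1\},\quad\{C_1,C_2,C_3\}
\]
has probability $\eps^2$. Mean payoffs are $1$ in singletons and $-1$ in competitive menus, with one exception. In $\{A_i,B_i\}$, class $A_i$ earns $-1+\eps a_i$ and class $B_i$ earns $-1-\eps a_i$, where $(a_1,a_2,a_3)=(3,1,2)$.

\emph{Noise of size $H$} is an independent uniform draw from $[-H,H]$ added to the mean. Rewards are deterministic except in the following cases.
\begin{itemize}
\item In their singleton menus, $C_1$, $A_2$ and $A_3$ have noise of size $H_1$.
\item In each of the four binary link menus, the first-listed class has noise of size $H_2$.
\item In $\{C_1,C_2,C_3\}$, class $C_1$ has noise of size $H_3$.
\item In each singleton $\{B_i\}$, noise of size $H_4$ is added with probability $\nu$. We call this a \emph{rare shock}.
\end{itemize}
This tree is the shift by $z=1$ of a tree whose singleton means are zero. For the latter, $z_{\rm tie}=0$ and $z_{\rm cov}=-1+O(\eps)$. So the shift exceeds the cutoff of JS, and the tree is anchored.

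\subsection{Three elementary estimates}

For $R\ge10$, let $\psi_R$ be the even function with $\psi_R(0)=0$ whose derivative is $0$ on $[0,R/2]$, is $1$ on $[R,\infty)$, and is linear in between. Then $\max\{0,|u|-R\}\le\psi_R(u)\le|u|$.

\begin{lemma}[Confinement]\label{l:conf}
Let $U_k$ be adapted, with $U_{k+1}-U_k=V+J$ and $|V|\le\bar V$. Suppose $\operatorname{sgn}(U_k)\E[V\mid\F_k]\le-1/4$ whenever $|U_k|\ge5$. Then
\[
\E[\psi_R(U_{k+1})-\psi_R(U_k)\mid\F_k]\le-\tfrac14\one\{|U_k|\ge R\}+\bar V^2/R+\E[|J|\mid\F_k].
\]
\end{lemma}
\begin{proof}
Since $|\psi_R'|\le1$ and $\psi_R''\le2/R$, the increment is at most $\psi_R'(U_k)V+\bar V^2/R+|J|$.
\end{proof}

\begin{lemma}[Spreading]\label{l:spread}
Let $W_0,\dots,W_T$ be adapted, where $T=\lceil1/(\alpha\delta)\rceil$. Suppose each period is \emph{marked} with conditional probability $\alpha$ given the past. Suppose that, given the past and a mark, the next value of $W$ has density at most $1/H$. Suppose also that, with probability at least $1-\delta$, $W$ moves by at most $Q$ over every run of unmarked periods. Then
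\[
\Pr(|W_T|\le R)\le2\delta+\frac{4(R+Q)}{\delta H}.
\]
\end{lemma}
\begin{proof}
The probability of no mark is $(1-\alpha)^T\le\delta$. Outside this event and the exceptional one, $|W_T|\le R$ requires the last marked period to end with $|W|\le R+Q$. A union bound over periods gives probability at most $2\alpha T(R+Q)/H$, and $\alpha T\le2/\delta$.
\end{proof}

\begin{lemma}[Averaging]\label{l:avg}
Fix $T$. If the variables $\xi_k$ are uniformly bounded and $\xi_k$ is $\F_{k+T}$-measurable, then $K^{-1}\sum_{k=K}^{2K-1}(\xi_k-\E[\xi_k\mid\F_k])\to0$ almost surely.
\end{lemma}
\begin{proof}
Apply the martingale strong law on each residue class modulo $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:div}}

We derive a contradiction on almost every path on which $v_k$ converges. Denote the limit by $v^*$.

\medskip\noindent\emph{Step 1: consequences of convergence.}
Let the \emph{load} $y_s(\sigma)\in[0,2]$ be the sum of the probabilities of choosing $s$ in its two within-group pairs. In each group the loads sum to $3$, as do the $d_s$. For every policy,
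\begin{equation}\label{e:DG}
D_s=\frac{d_s+y_s}{18}+O(\eps),\qquad G_s=\frac{d_s-y_s}{d_s+y_s}+O(\eps).
\end{equation}
Let $s$ and $j$ belong to one group. Suppose the policy is either optimal for some $v$ with $v_s>v_j$, or equal to $\ell(\theta)$ with $\theta_s-\theta_j\ge5$. Then $s$ beats $j$ with probability at least $0.99$, and beats the third class at least as often as $j$ does. So $y_s-y_j\ge0.98$, and
\begin{equation}\label{e:load}
y_s/d_s-y_j/d_j\ge y_s/1.2-(y_s-0.98)/0.9>0.53.
\end{equation}

Every limit point $\rho$ of $\bar\sigma_k$ is optimal for $v^*$, and $G(\rho)=v^*$ by \eqref{e:lln}. If $v_s^*>v^*_j$ within a group, \eqref{e:DG} and \eqref{e:load} would give $G_s(\rho)<G_j(\rho)$. Hence $v^*$ takes a single value $c_i^*$ on group $i$. By \eqref{e:DG}, the ratios $y_s(\rho)/d_s$ within a group agree up to $O(\eps)$, so $y_s(\rho)=d_s+O(\eps)$. Consequently, for an absolute constant $c_1$ and all large $k$,
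\begin{equation}\label{e:reg}
|v_{k,s}|+|x_{k,s}-d_s/9|\le c_1\eps\qquad\text{for all }s.
\end{equation}
Rewards are bounded. So if \eqref{e:reg} holds at a sufficiently late date, it holds surely, with $2c_1$ in place of $c_1$, over any prescribed number of later periods. All conditional estimates below start from such dates. Lemma~\ref{l:avg} is applied after multiplying by the indicator of \eqref{e:reg}, which makes the relevant increments uniformly bounded.

For $s,j$ in one group, put $U^{sj}_k=k(v_{k,s}-v_{k,j})$. Its increment is $v_{k,s}-v_{k,j}+(k+1)(\Delta_{k,s}-\Delta_{k,j})$. By \eqref{e:drift}, \eqref{e:DG} and \eqref{e:reg},
\begin{equation}\label{e:U}
\E[U^{sj}_{k+1}-U^{sj}_k\mid\F_k]=\tfrac12\bigl(y_j(\sigma_k)/d_j-y_s(\sigma_k)/d_s\bigr)+O(\eps).
\end{equation}
When $\beta_k\ge k$, \eqref{e:load} shows that this drift satisfies the sign condition of Lemma~\ref{l:conf}.

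Let $c_{k,i}$ be the average valuation in group $i$ with weights $\kappa_s+N_{k,s}$, and let $n_{k,i}$ be the total weight. Put $Z_{k,i}=kc_{k,i}$. Then $Z_k/k\to c^*$, and
\[
Z_{k+1,i}-Z_{k,i}=c_{k,i}+\one\{s_k\text{ is in group }i\}\,\frac{k+1}{n_{k,i}+1}(r_k-c_{k,i}).
\]
Let $t_i(\sigma)$ be the probability of choosing $A_i$ from $\{A_i,B_i\}$. Group $i$ is chosen with probability $1/3+O(\eps^2)$, and the expected reward accruing to it is $\eps a_i(2t_i-1)/18+O(\eps^2)$. Also $c_{k,i}=O(\eps)$ and $(k+1)/(n_{k,i}+1)=3+O(\eps)$. Therefore
\begin{equation}\label{e:Z}
\E[Z_{k+1,i}-Z_{k,i}\mid\F_k]=\tfrac16\eps a_i\bigl(2t_i(\sigma_k)-1\bigr)+O(\eps^2).
\end{equation}
Both \eqref{e:U} and \eqref{e:Z} hold whatever is chosen in the link menus. Since rare shocks have mean zero, both also hold with their contribution removed.

\medskip\noindent\emph{Step 2: at most dates the groups are compact and far apart.}
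Call a date $k$ in a window \emph{good} if all within-group gaps satisfy $|U_k^{sj}|<R_4$ and $|Z_{k,i}-Z_{k,i'}|>L^2$ for all $i\ne i'$. We claim that in all late windows the fraction of dates that are not good is $O(\delta)$.

For the first requirement, apply Lemma~\ref{l:conf} with $R=R_4$, taking $J$ to be the contribution of rare shocks. Here $\bar V=O(H_3)$, so $\bar V^2/R_4=O(\delta)$, and $\E[|J|\mid\F_k]=O(\nu H_4)=O(\delta)$. Sum over a window and use Lemma~\ref{l:avg}. Since $\psi_{R_4}\ge0$ and $U^{sj}_K=o(K)$, the fraction of dates with $|U_k^{sj}|\ge R_4$ is $O(\delta)$.

For the second, apply Lemma~\ref{l:spread} to $W=Z_{\cdot,i}-Z_{\cdot,i'}$, marking the rare shocks to these two groups. Then $\alpha$ is of order $\nu$, the horizon $T$ is of order $1/(\nu\delta)$, and we may take $H=H_4$. With rare shocks removed, the increments of $W$ are $O(H_3)$ and have conditional mean $O(\eps)$. For small $\nu$, Kolmogorov's inequality keeps their centered partial sums within $\eps T$, except with probability $O(H_3^2/(\eps^2T))\le\delta$. So we may take $Q=O(\eps T)$. For small $\nu$ we also have $L^2\le\eps T$. The conditional probability that $|W|\le L^2$ after $T$ periods is thus at most
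\[
2\delta+O\bigl(\eps T/(\delta H_4)\bigr)=2\delta+O(\eps/\delta^3)=O(\delta).
\]
Lemma~\ref{l:avg} completes the proof of the claim.

\medskip\noindent\emph{Step 3: the drift after a good date.}
Let $k$ be good, and let $o_k$ list the groups in decreasing order of $Z_{k,i}$. We show that
\begin{equation}\label{e:mu}
\E[Z_{k+L}-Z_k\mid\F_k]=\frac{\eps L}{60}\bigl(\mu(o_k)+O(\delta)\bigr),
\end{equation}
where $\mu$ is given by the following table.
\[
\begin{array}{c|rrrrrr}
o&123&213&231&321&312&132\\\hline
\mu_1&0&-3&0&0&3&0\\
\mu_2&1&1&1&-1&-1&-1\\
\mu_3&-2&-2&2&2&2&-2
\end{array}
\]

Modify the process during the next $L$ periods by suppressing rare shocks and awarding each link menu to the class whose group comes first in $o_k$. In the modified process, for $s$ in group $i$ and $k\le l\le k+L$, the number $lv_{l,s}$ stays within $R_4+O(LH_3)\le L^2/4$ of $Z_{k,i}$. Since $\beta_l\ge l$, the true and modified processes can be coupled to agree with probability at least $1-L\nu-2Le^{-L^2/2}\ge1-\delta$. Let $\tilde\sigma$ be the conditional expectation, given $\F_k$, of the average policy over these periods in the modified process. The corresponding expected average of $t_i$ in the true process is within $\delta$ of $t_i(\tilde\sigma)$. By \eqref{e:Z}, it suffices to compute $t_i(\tilde\sigma)$ up to $O(\delta)$. For the rest of this step we work with the modified process.

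First, Lemma~\ref{l:conf} with $J=0$ and $R=\sqrt L$ gives
\[
\E\bigl[|U^{sj}_{k+L}|\mid\F_k\bigr]\le R_4+O(H_3^2\sqrt L)\le\delta L.
\]
Summing \eqref{e:U} over the $L$ periods shows that the ratios $y_s(\tilde\sigma)/d_s$ within a group agree up to $O(\delta)$. Hence
\begin{equation}\label{e:bal}
y_s(\tilde\sigma)=d_s+O(\delta).
\end{equation}

Next, among the rewards that group $i$ can now receive, exactly one carries the largest noise size, say $H_m$. All the others are $O(H_{m-1})$. Let $X$ be the class that receives the noisiest reward. The primitives give:
\begin{itemize}
\item In group 1, $X=B_1$ if the group is above group 2 only, $X=A_1$ if it is above group 3 only, and $X=C_1$ otherwise.
\item In group 2, $X=B_2$ if the group is above group 3, and $X=A_2$ otherwise.
\item In group 3, $X=B_3$ if the group is above group 1, and $X=A_3$ otherwise.
\end{itemize}
Let $Y$ and $Y'$ be the other two classes of the group. The increments of $U^{YY'}$ are $O(H_{m-1})$. By Lemma~\ref{l:conf} with $R=R_m$, the expected number of the $L$ dates with $|U^{YY'}|\ge R_m$ is at most $4R_4+O(\delta L)=O(\delta L)$.

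Now apply Lemma~\ref{l:spread} to $U^{XY}$, marking the periods in which the menu with the noisiest reward is drawn. In these periods $X$ is surely chosen. We have $\alpha\ge\eps^2$ and $T\le2\delta^{-9}$, and we take $Q=O(H_{m-1}\delta^{-9})$, $H=H_m$ and $R=2R_m$. At each date after the first $T$, the probability that $|U^{XY}|\le2R_m$ is then $O(\delta)$.

So outside an expected fraction $O(\delta)$ of the $L$ dates, $U^{XY}$ and $U^{XY'}$ have the same sign and both exceed $R_m$ in absolute value. At such dates, the probabilities of choosing $X$ from $\{X,Y\}$ and from $\{X,Y'\}$ differ by at most $e^{-R_m}\le\delta$. By \eqref{e:bal}, under $\tilde\sigma$ both probabilities equal $d_X/2+O(\delta)$. Up to $O(\delta)$, this gives $t_i(\tilde\sigma)=0.45$ if $X=A_i$ and $t_i(\tilde\sigma)=0.55$ if $X=B_i$. If $X=C_i$, then $A_i$ wins $\{A_i,C_i\}$ with probability $0.4$, so \eqref{e:bal} gives $t_i(\tilde\sigma)=0.5$. Substituting in \eqref{e:Z} proves \eqref{e:mu}.

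\medskip\noindent\emph{Step 4: the contradiction.}
At dates that are not good, the left side of \eqref{e:mu} is still $O(\eps L)$, by \eqref{e:Z}. The window average of $(Z_{k+L}-Z_k)/L$ tends to $c^*$. By Step~2 and Lemma~\ref{l:avg}, the vector $60c^*/\eps$ is therefore within $O(\delta)$ of the average of $\mu(o_k)$ over the good dates of any late window.

Read the columns of the table cyclically. From each column to the next, one group $i$ overtakes another group $i'$, and $\mu_i-\mu_{i'}\ge1$ in both columns.

Suppose $c^*$ is not constant. The orders compatible with its strict inequalities form one column or two consecutive columns, and $o_k$ eventually lies among them. Take the pair $(i,i')$ for the transition out of the first of these columns. Compatibility gives $c^*_i\le c^*_{i'}$. But the preceding estimate gives $60(c^*_i-c^*_{i'})/\eps\ge1-O(\delta)>0$, a contradiction.

Suppose instead that $c^*$ is constant. Then $S_k=\max_iZ_{k,i}-\min_iZ_{k,i}$ is $o(k)$. If $i$ and $i'$ are the highest and lowest groups at date $k$, then
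\[
S_{k+L}-S_k\ge(Z_{k+L,i}-Z_{k,i})-(Z_{k+L,i'}-Z_{k,i'}).
\]
In every column, $\mu$ of the highest group exceeds $\mu$ of the lowest by at least $1$. Average over a late window and apply \eqref{e:mu}, Step~2 and Lemma~\ref{l:avg}. The average of the right side is at least $\eps L(1-O(\delta))/60>0$, whereas the average of the left side tends to zero. This contradiction completes the proof.\qed

\section{Asymptotically myopic rules}

\subsection{Limiting paths}

A \emph{limiting path} is a Lipschitz map $\rho$ from $\R$ to policies such that, for almost every $t$, $\sigma(t):=\rho(t)+\dot\rho(t)$ is a policy optimal for $v(t):=G(\rho(t))$. Put $x(t)=D(\rho(t))$. Both $x_s$ and $x_sv_s$ are linear in $\rho$, so differentiation gives
\begin{equation}\label{e:path}
x_s\dot v_s=D_s(\sigma)\bigl(G_s(\sigma)-v_s\bigr).
\end{equation}

\begin{lemma}\label{l:path}
Under an asymptotically myopic rule, almost surely every limit point of $(\bar\sigma_k,v_k)$ equals $(\rho(0),v(0))$ for some limiting path.
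\end{lemma}
\begin{proof}
The function $\hat\rho(t)=e^{-t}\int_0^{e^t}\sigma_{\lfloor u\rfloor}\,du$ is Lipschitz. It equals $\bar\sigma_k$ at $t=\log k$ and satisfies $\hat\rho+\hat\rho'=\sigma_{\lfloor e^t\rfloor}$. Along a subsequence of the given dates, the translates $\hat\rho(\log k+\cdot)$ converge locally uniformly to some $\rho$, and their derivatives converge weakly. Since the set of policies is compact and convex, $\rho+\dot\rho$ is a policy almost everywhere. By \eqref{e:lln}, the translated valuations converge locally uniformly to $G(\rho)$. Regret is affine in the policy and Lipschitz in the valuations. Hence $\Reg(\rho+\dot\rho,G(\rho))$ integrates to zero over every bounded interval.
\end{proof}

\begin{lemma}\label{l:max}
Fix a limiting path and $w\in\R^\Sc$, and let $m(t)=\max_s(v_s(t)-w_s)$. Suppose that, at almost every $t$ with $m(t)>0$, some maximizing class $s$ has $G_s(\sigma(t))\le w_s+m(t)/2$. Then $v(t)\le w$ for all $t$. The symmetric statement holds for lower bounds.
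\end{lemma}
\begin{proof}
At almost every $t$, $\dot m=\dot v_s$ for every maximizing $s$. By \eqref{e:path}, $\dot m\le-q_{\min}m/2$ wherever $m>0$. A positive value of $m$ would thus grow without bound backward in time. But $m$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bounds}}

Call $w$ a \emph{subsolution} if some policy optimal for $w$ has $G\ge w$, and a \emph{supersolution} if some policy optimal for $w$ has $G\le w$. Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

\medskip\noindent\emph{Step 1: combining policies.}
Let $\sigma$ be optimal for $w$, let $\sigma'$ be optimal for $w'$, and put $I=\{s:w_s>w'_s\}$. We claim:
\begin{enumerate}
\item[(a)] some $\tau$ optimal for $w\vee w'$ has $G(\tau)\ge G(\sigma)$ on $I$ and $G(\tau)\ge G(\sigma')$ off $I$;
\item[(b)] some $\tau$ optimal for $w\wedge w'$ has $G(\tau)\le G(\sigma')$ on $I$ and $G(\tau)\le G(\sigma)$ off $I$.
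\end{enumerate}
Consider a menu with $\max_\omega w>\max_\omega w'$. There $\sigma_\omega$ is supported on $I$. For (a), take $\tau_\omega=\sigma_\omega$. For (b), keep the mass that $\sigma'_\omega$ puts on $I$, which lies on maximizers of $w\wedge w'$, and give the rest to any maximizer. In the other menus $\sigma'_\omega$ is supported off $I$. There we use the same construction, exchanging $\sigma$ with $\sigma'$ and $I$ with its complement. In (a), each class is chosen in each menu at most as often as under its comparison policy. In (b), it is chosen at least as often. Lemma~\ref{l:mono} proves the claim.

\medskip\noindent\emph{Step 2: extremal equilibria.}
The subsolutions form a nonempty closed set that is bounded above. By (a), it is closed under $\vee$, so it has a greatest element $\overline v$. Likewise, by (b), there is a least supersolution $\underline v$. Every VE valuation lies between them. We show that both are VE valuations.

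Among policies optimal for $\overline v$ with $G\ge\overline v$, choose $\sigma$ with $A=\{s:G_s(\sigma)>\overline v_s\}$ maximal. Suppose $A\ne\emptyset$. If a class outside $A$ were chosen in a menu where a member of $A$ is a maximizer, moving a little mass to that member would enlarge $A$, by Lemma~\ref{l:mono}. So this never happens, and $\sigma$ remains optimal for $\overline v+\eta\one_A$ for small $\eta>0$. That vector is a larger subsolution, a contradiction. Thus $G(\sigma)=\overline v$.

Similarly, among policies optimal for $\underline v$ with $G\le\underline v$, choose $\sigma$ with $A=\{s:G_s(\sigma)<\underline v_s\}$ maximal. If a member of $A$ were chosen in a menu with a maximizer outside $A$, moving a little mass to that maximizer would enlarge $A$. So $\sigma$ remains optimal for $\underline v-\eta\one_A$, and minimality forces $A=\emptyset$.

\medskip\noindent\emph{Step 3: comparison.}
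We verify the hypothesis of Lemma~\ref{l:max} for $\overline v$. Suppose that $m=m(t)>0$ and that every maximizing class has $G_s(\sigma(t))>\overline v_s+m/2$. The policy $\sigma(t)$ is optimal for $w=v(t)-(m-\eta)\one$. For small $\eta>0$, the set $\{s:w_s>\overline v_s\}$ consists exactly of the maximizing classes, and $G_s(\sigma(t))\ge w_s$ on it. By (a), $w\vee\overline v$ is a subsolution, contradicting the maximality of $\overline v$. The lower bound follows in the same way from (b), with $m=\max_s(\underline v_s-v_s(t))$, $w=\underline v$ and $w'=v(t)+(m-\eta)\one$. Lemma~\ref{l:path} transfers both bounds to $v_k$.

Finally, if the learner uses the policy of a VE in every period, $v_k$ converges to its valuation by \eqref{e:lln}. This rule is therefore asymptotically myopic.\qed

\subsection{Proofs of Theorem~\ref{t:blocks} and Corollary~\ref{c:total}}

\noindent\emph{Step 1: the blocks.}
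Fix $\sigma^*$ with $D(\sigma^*)=D^*$. The first-order condition for $D^*$ is $\lambda\cdot D(\sigma)\le\lambda\cdot D^*$ for all $\sigma$, so $\sigma^*$ is optimal for $\lambda$. A set $A$ is tight exactly when $\sigma^*$ chooses from $A$ whenever it can. Hence $\sigma^*$ is optimal for a vector if and only if all upper level sets of that vector are tight. Every such vector, including $\lambda$, is constant on blocks. Moreover, $\lambda_s<1$ for all $s$. Otherwise the top level set $\{s:\lambda_s=1\}$ would be tight, although its members appear in competitive menus and are never chosen there.

A generic positive combination of the indicators of the tight sets has the blocks as its level sets, and $\sigma^*$ is optimal for it. Thus $\sigma^*$ awards each menu wholly to one block. The lowest block has at least two classes, since a lone lowest class would have $\lambda_s=1$. On a block $B$ we have $\lambda=q(B)/(q(B)+m_B)$, where $m_B>0$ is the total probability of some set of competitive menus. Equality of $\lambda$ on two blocks means $q(B)m_{B'}=q(B')m_B$. This is one of finitely many nontrivial homogeneous polynomial equations in $p$, which proves the genericity claim.

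\medskip\noindent\emph{Step 2: the levels.}
Suppose that $\sigma^*$ is optimal for $b\in\R^\Sc$ and that the unshifted payoffs of each class $s$ lie in $[b_s,b_s+M']$. Let $z>0$ and $w=z\lambda+b$, so that $\sigma^*$ is optimal for $w$. We claim that every limiting path satisfies $w\le v(t)\le w+M'\one$.

Let $\sigma$ be optimal for $v$, and let $A$ be an upper level set of $v-w$. If $\sigma^*$ chooses some $s\in A$ from $\omega$ with positive probability, then $v_s-v_j>w_s-w_j\ge0$ for all $j\in\omega\setminus A$. So $\sigma$ awards all of $\omega$ to $A$. It follows that $D(\sigma)(A)\ge D^*(A)$. Apply this to the set of maximizers of $v-w$ and to the complement of its set of minimizers. Some maximizer has $D_s(\sigma)\ge D^*_s$, and some minimizer has $D_j(\sigma)\le D_j^*$. For every class,
\[
G_s(\sigma)-zq_s/D_s(\sigma)\in[b_s,b_s+M'].
\]
Hence $G_s(\sigma)\le w_s+M'$ for that maximizer and $G_j(\sigma)\ge w_j$ for that minimizer. Lemma~\ref{l:max} proves the claim.

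With $b=0$ and $M'=M$, the claim and Lemma~\ref{l:path} give part~(i). For the converse statement, let a tight set $A$ separate $s$ from $j$. Give members of $A$ unshifted payoff $1$ in every menu, and give all other classes $0$. The claim with $b=\one_A$ and $M'=0$ yields $v_k\to z\lambda+\one_A$. This limit separates $s$ from $j$ for all but at most one $z>0$.

\medskip\noindent\emph{Step 3: indifference within blocks.}
Put $\zeta=z\min_s\lambda_s$, so that $M\le\gamma\zeta/3$. Along a limiting path, both $v_s-z\lambda_s$ and $v_s-zq_s/x_s$ lie in $[0,M]$. Therefore
\begin{equation}\label{e:ratio}
|D_s^*/x_s-1|\le\gamma/3\le1/3.
\end{equation}
Let $\Psi(t)=\Reg(\sigma^*,v(t))=\max_\tau(D(\tau)-D^*)\cdot v(t)$, and let $y=D(\sigma(t))-D^*$. The maximum is attained at $\sigma(t)$, so $\dot\Psi=y\cdot\dot v$ almost everywhere. By \eqref{e:path} and Step~2,
\[
x_s\dot v_s=-z\lambda_sy_s+(D_s^*+y_s)\xi_s\qquad\text{for some }|\xi_s|\le M.
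\]
By Cauchy--Schwarz, $\sum_sy_s^2/D_s^*\ge\|y\|_1^2$. Using this and \eqref{e:ratio},
\[
\dot\Psi\le\sum_s\frac{D_s^*}{x_s}\Bigl[-(z\lambda_s-M)\frac{y_s^2}{D_s^*}+M|y_s|\Bigr]
\le-\tfrac49\zeta\|y\|_1\bigl(\|y\|_1-\gamma\bigr).
\]
If $\Psi(t)>0$, some upper level set $A$ of $v(t)$ is not tight. Then $y(A)=f(A)-D^*(A)\ge\gamma$, and $y(\Sc)=0$, so $\|y\|_1\ge2\gamma$. Thus $\dot\Psi\le-\frac89\zeta\gamma^2$ almost everywhere on $\{\Psi>0\}$. Since $\Psi$ is nonnegative and bounded on $\R$, it vanishes identically. By Step~1, $v(t)$ is constant on blocks, and Lemma~\ref{l:path} gives part~(ii).

Some block has two classes, so every strict ranking has an upper set $A$ that is not tight. The ranking is violated whenever the menu meets $A$ and the chosen class lies outside $A$. By Lemma~\ref{l:path} and \eqref{e:ratio}, every limit point of the frequency of this event has the form $f(A)-x(A)\ge\gamma-\gamma/3$. This proves part~(iii).

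\medskip\noindent\emph{Step 4: total indifference.}
It remains to show that \eqref{e:hall} holds exactly when there is a single block. Note that $\sum_s\lambda_sD_s^*=q(\Sc)$. If $\lambda$ is constant, then $D^*=q/q(\Sc)$, and \eqref{e:hall} says precisely that no nonempty proper set is tight. If $\lambda$ is not constant, there are several blocks. Its top level set $A$ is then tight, with $q(A)/f(A)=\max_s\lambda_s>q(\Sc)$, so \eqref{e:hall} fails.\qed

\end{document}
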